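\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KI}{\mathbb{K}_{\mathrm{I}}}
\newcommand{\KII}{\mathbb{K}_{\mathrm{II}}}
\newcommand{\KIII}{\mathbb{K}_{\mathrm{III}}}

\begin{document}

\title[Products of two coupled random matrices revisited]
{Products of two coupled random matrices revisited: From one Laplace transform to three hard edge kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Checinski, Liu and Strahov showed that the squared singular values of a product of two coupled and correlated complex Gaussian matrices are determinantal, with a double contour integral kernel that has three different limits at the hard edge. We give a short proof of these results. The coupling is an exponential tilt of the independent product, whose Laplace transform is a Gaussian integral. Inverting this transform gives the joint density directly in biorthonormal form, also for degenerate parameters. No Jacobian is computed, no Gram matrix is inverted, and a single group integral is used. The three limits then follow by dominated convergence on one fixed contour. This contour also provides an absolutely convergent formula for the perturbed Meijer $G$-kernel, whose original fourfold integral exists in general only as an Abel limit.
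\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The squared singular values of a product of independent complex Gaussian matrices form a determinantal point process \cite{AIK}. Near the origin they are described by the Meijer $G$-kernel of Kuijlaars and Zhang \cite{KZ}, which takes the place of the Bessel kernel of a single matrix. By coupling two factors, Akemann and Strahov \cite{AS1,AS2} found a transition between these two kernels. Liu \cite{Liu} replaced their scalar coupling by a matrix, and Akemann, Checinski, Liu and Strahov \cite{ACLS} added correlations within one factor. The purpose of this article is to give a simpler proof of the hard edge theorem of \cite{ACLS}, starting from the matrix model.

Let $G$ and $X$ be complex matrices of sizes $L\times M$ and $M\times N$, where $\kappa=L-N\geq0$ and $\nu=M-N\geq0$, with joint density
\begin{equation}\label{model}
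\mathcal{P}_\Omega(G,X)\propto\exp\left[-\alpha\Tr(GG^*)+2\re\Tr(\Omega GX)-\Tr(QXX^*)\right].
\end{equation}
Here $\alpha>0$, the fixed $N\times L$ matrix $\Omega$ has squared singular values $\delta_1,\ldots,\delta_N\geq0$, and the fixed Hermitian matrix $Q$ has eigenvalues $q_1,\ldots,q_M$. The only assumption is the condition for integrability,
\begin{equation}\label{cond}
\delta_l<\alpha q_i\qquad\text{for all } i,l .
\end{equation}
In particular, parameters may coincide. We study the squared singular values $y_1,\ldots,y_N$ of $Y=GX$, listed in random order.

The modified Bessel functions will enter through
\begin{equation}\label{fg}
\begin{split}
f(z)&=z^{-\kappa/2}I_\kappa(2\sqrt z)=\sum_{k=0}^\infty\frac{z^k}{k!\,(k+\kappa)!},\\
g(z)&=2z^{\kappa/2}K_\kappa(2\sqrt z)=\int_0^\infty t^{\kappa-1}e^{-t-z/t}\,dt,
\end{split}
\end{equation}
where the last formula holds for $\re z>0$. The function $f$ is entire. The function $g$ is analytic in $\mathbb{C}\setminus(-\infty,0]$ and grows at most logarithmically as $z\to0$. The parameters will enter through the polynomials
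\[
A(z)=\prod_{i=1}^M\Big(1-\frac{z}{\alpha q_i}\Big),\qquad p_j(z)=\prod_{l=1}^j(z-\delta_l),\quad j=0,\ldots,N.
\]
Choose $R$ with $\max_l\delta_l<R<\min_i\alpha q_i$. Let $\gamma_\delta$ be the circle $|\eta|=R$, and let $\gamma_q$ encircle all $\alpha q_i$ within the half-plane $\re\zeta>R$. All contours in this article are simple and run counter-clockwise. For $j=1,\ldots,N$ we define
\begin{equation}\label{psiphi}
\psi_j(x)=\oint_{\gamma_\delta}\frac{d\eta}{2\pi i}\,f(\eta x)\frac{A(\eta)}{p_j(\eta)},\qquad
\varphi_j(y)=-\oint_{\gamma_q}\frac{d\zeta}{2\pi i}\,g(\zeta y)\frac{p_{j-1}(\zeta)}{A(\zeta)}.
\end{equation}

\begin{thm}\label{ThmDensity}
The joint probability density of $y_1,\ldots,y_N$ is
\begin{equation}\label{density}
P(y_1,\ldots,y_N)=\frac1{N!}\det[\psi_j(y_k)]_{j,k=1}^N\det[\varphi_j(y_k)]_{j,k=1}^N .
\end{equation}
Moreover, $\int_0^\infty\psi_i(y)\varphi_j(y)\,dy$ equals $1$ for $i=j$ and $0$ otherwise.
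\end{thm}

This is the density of \cite[Corollary 1.2]{ACLS} in a different basis. In this basis the correlation kernel is a telescoping sum, which gives \cite[Theorem 1.3]{ACLS}:

\begin{thm}\label{ThmKernel}
The points $y_1,\ldots,y_N$ form a determinantal point process with kernel
\begin{equation}\label{kernel}
K_N(x,y)=2\oint_{\gamma_\delta}\frac{d\eta}{2\pi i}\oint_{\gamma_q}\frac{d\zeta}{2\pi i}
\Big(\frac\zeta\eta\Big)^{\frac\kappa2}\frac{I_\kappa(2\sqrt{\eta x})K_\kappa(2\sqrt{\zeta y})}{\eta-\zeta}
\prod_{l=1}^N\frac{\zeta-\delta_l}{\eta-\delta_l}\prod_{i=1}^M\frac{\eta-\alpha q_i}{\zeta-\alpha q_i}.
\end{equation}
The value is the same if $\gamma_\delta$ is enlarged so as to enclose $\gamma_q$.
\end{thm}

We turn to the limit $N\to\infty$. Fix $\kappa,\nu$ and two integers $n,m\geq0$. Let $\mu=\mu(N)\in(0,1]$ and
\begin{equation}\label{finiterank}
\delta_{n+1}=\cdots=\delta_N=\delta:=\frac{(1-\mu)^2}{4\mu^2},\qquad q_{m+1}=\cdots=q_M=\alpha=\frac{1+\mu}{2\mu},
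\end{equation}
so that $\alpha^2-\delta=1/\mu$. The remaining parameters may depend on $N$. As in \cite{ACLS} we measure them by $\pi_l=\mu(\alpha^2-\delta_l)$ and $\theta_k=\mu(\alpha^2-\alpha q_k)$, and we assume that there are finite limits
\begin{equation}\label{limits}
\hat\pi_l=\lim_{N\to\infty}\frac{\pi_l}N,\quad l=1,\ldots,n,\qquad
\hat\theta_k=\lim_{N\to\infty}\frac{\theta_k}N,\quad k=1,\ldots,m.
\end{equation}
For $N>\max(n,m)$, condition \eqref{cond} gives
\begin{equation}\label{bounds}
0<\pi_l\leq\mu\alpha^2\leq1/\mu,\qquad\theta_k<1 .
\end{equation}
Thus $\hat\theta_k\leq0\leq\hat\pi_l$ in every regime. If $\mu N\to\infty$, then $\pi_l/N\to0$ holds automatically.

All three limiting kernels are built from the function
\[
r(u)=e^{-1/u}\,u^{m-n-\nu}\,\frac{\prod_{l=1}^n(u-\hat\pi_l)}{\prod_{k=1}^m(u-\hat\theta_k)}
\]
and the double integral
\begin{equation}\label{bracket}
\langle F\rangle_r=\oint_{\Gamma_{\rm out}}\frac{dv}{2\pi i}\oint_{\Gamma_{\rm in}}\frac{du}{2\pi i}\,\frac{F(u,v)}{u-v}\,\frac{r(u)}{r(v)},
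\end{equation}
in which $\Gamma_{\rm out}$ encloses $\Gamma_{\rm in}$ and all $\hat\pi_l$. They read
\begin{align}
\KI^{(m)}(x,y)&=\big\langle f(-vx)\,g(-uy)\big\rangle_r\qquad\text{with all }\hat\pi_l=0,\label{KI}\\
\KII^{(n,m)}(x,y;\tau)&=\frac2\tau\Big\langle\Big(\frac{1-\tau u}{1-\tau v}\Big)^{\frac\kappa2}
I_\kappa\Big(\frac2\tau\sqrt{(1-\tau v)x}\Big)K_\kappa\Big(\frac2\tau\sqrt{(1-\tau u)y}\Big)\Big\rangle_r,\label{KII}\\
\KIII^{(n,m)}(x,y)&=\big\langle e^{-vx+uy}\big\rangle_r .\label{KIII}
\end{align}
In \eqref{KII} and \eqref{KIII} the contour $\Gamma_{\rm in}$ encircles $0$ and all $\hat\theta_k$, and in \eqref{KII} it lies in $\re u<1/\tau$. These are the definitions of \cite{ACLS}. In \eqref{KI} the integrand has a cut along $[0,\infty)$, and we take for $\Gamma_{\rm in}$ the boundary of a sector,
\begin{equation}\label{sector}
\Gamma=\partial S,\qquad S=\{u:\ 0<|u|<\rho,\ \ \pi/4<\arg u<7\pi/4\},
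\end{equation}
where $\rho$ exceeds $1$ and all $|\hat\theta_k|$, $\hat\pi_l$. Note that $r(u)$ vanishes faster than any power as $u\to0$ with $|\arg u|\leq\pi/4$. Hence \eqref{KI} converges absolutely. For the same reason, when all $\hat\theta_k\leq0$, Cauchy's theorem allows us to take $\Gamma_{\rm in}=\Gamma$ in \eqref{KII} and \eqref{KIII} as well.

In \cite{ACLS} the kernel \eqref{KI} is written as a fourfold integral, with $f$ and $g$ replaced by integral representations. That integral can diverge. We show in Appendix \ref{AppKI} that its Abel limit always equals \eqref{KI}, so that the two definitions agree whenever the original one converges. The main theorem, \cite[Theorem 1.4]{ACLS}, is the following.

\begin{thm}[Hard edge limits]\label{ThmHard}
Assume \eqref{cond}, \eqref{finiterank} and \eqref{limits}. As $N\to\infty$, uniformly for $x,y$ in compact subsets of $(0,\infty)$:
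\begin{itemize}
\item[(I)] If $\mu N\to\infty$, then
\[
\frac\mu NK_N\Big(\frac{\mu x}N,\frac{\mu y}N\Big)\Big(\frac yx\Big)^{\frac\kappa2}\longrightarrow\KI^{(m)}(x,y).
\]
\item[(II)] If $\mu N\to\tau/4$ with $0<\tau<\infty$, then
\[
\frac1{4N^2}K_N\Big(\frac x{4N^2},\frac y{4N^2}\Big)\longrightarrow\KII^{(n,m)}(x,y;\tau).
\]
\item[(III)] If $\mu N\to0$, then
\[
\frac1{4N^2}K_N\Big(\frac x{4N^2},\frac y{4N^2}\Big)e^{\frac{\sqrt y-\sqrt x}{2\mu N}}\longrightarrow\frac12(xy)^{-\frac14}\,\KIII^{(n,m)}(\sqrt x,\sqrt y).
\]
\end{itemize}
\end{thm}

The same argument yields \cite[Theorem 1.5]{ACLS}.

\begin{thm}[Interpolation]\label{ThmInter}
Uniformly for $x,y$ in compact subsets of $(0,\infty)$:
\begin{itemize}
\item[a)] For fixed $\hat\theta_k\leq0$ and for $\hat\pi_l\in[0,1/\tau]$,
\[
\lim_{\tau\to\infty}\tau\,\KII^{(n,m)}(\tau x,\tau y;\tau)\,(y/x)^{\kappa/2}=\KI^{(m)}(x,y).
\]
\item[b)] For fixed real $\hat\theta_k$ and $\hat\pi_l$,
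\[
\lim_{\tau\to0+}\KII^{(n,m)}(x,y;\tau)\,e^{2(\sqrt y-\sqrt x)/\tau}=\tfrac12(xy)^{-\frac14}\,\KIII^{(n,m)}(\sqrt x,\sqrt y).
\]
\end{itemize}
\end{thm}

Let us compare with the proof in \cite{ACLS}, the only earlier one known to us for general $Q$. It first finds the joint law of the singular values of both $X$ and $Y$, by four changes of matrix variables and three group integrals. Extended Andr\'eief and Cauchy formulae then lead to a product of two determinants of different sizes. A Schur complement shows that this law is determinantal, and the inverse of an $M\times M$ Gram type matrix is handled by rational interpolation. Here the singular values of $X$ never appear, and all determinants have size $N$. Of the three group integrals we keep only that of Berezin and Karpelevich. It cannot be avoided in substance, since up to a constant it is the ratio of the densities \eqref{density} with and without coupling.

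For the limit (I), \cite{ACLS} passes to a fourfold integral and appeals to dominated convergence. This step is delicate, because the branch point of $K_\kappa$ approaches a pole of order $M-m$ and pinches the contour. The contour \eqref{sector} passes between the two for every $N$, and one elementary bound on it serves for all three regimes.

Several of our tools are borrowed. The identification of invariant ensembles by their matrix Fourier transform, as in Lemma \ref{LemInv}, is the method of Kuijlaars and Rom\'an \cite{KR} for Hermitian matrices and of F\"orster, Kieburg and K\"osters \cite{FKK} for rectangular ones. For $\Omega=0$ the functions \eqref{psiphi} are of the kind constructed by Kieburg \cite{Kie} for P\'olya ensembles. Kernels like \eqref{kernel}, with exponentials in place of Bessel functions, are treated in general in \cite{CC,CZ}. Biorthogonalisation by nested polynomials $p_j$ is a known device, see e.g.\ \cite{IS,WW}, and the telescoping identity \eqref{telescope} appears in \cite{DF}; it is used in \cite{ACLS} to prove integrability. The use of Bessel asymptotics in (III) is as in \cite{ACLS}. Our contribution is to derive the coupled ensemble from the Laplace transform \eqref{laplace} with these tools, and to take the limits on the contour \eqref{sector}. We do not revisit the results of \cite{ACLS} on integrability or on the generalised Wishart ensemble.

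Section \ref{SecDensity} contains the proof of Theorem \ref{ThmDensity}, Section \ref{SecKernel} that of Theorem \ref{ThmKernel}, and Section \ref{SecLimit} those of Theorems \ref{ThmHard} and \ref{ThmInter}. Appendix \ref{AppKI} compares the two formulae for $\KI^{(m)}$. In Appendix \ref{AppJoint}, which is not used elsewhere, our method also recovers \cite[Theorem 1.1 and Corollary 1.2]{ACLS} in their original form.

\section{Joint Probability Density}\label{SecDensity}

We first explain how to read off singular values from a Laplace transform. We then apply this to two independent matrices, and finally switch on the coupling.

\subsection{Joint probability density from a Laplace transform}

Write $\Delta(y)=\prod_{j<k}(y_k-y_j)$, and let $\Lambda_y$ be the $L\times N$ matrix with diagonal entries $\sqrt{y_1},\ldots,\sqrt{y_N}$ and zeros elsewhere. We use two classical formulae. The first is Andr\'eief's identity \cite{And},
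\[
\int\det[a_i(y_k)]\det[b_j(y_k)]\,dy_1\cdots dy_N=N!\,\det\Big[\int a_i(y)b_j(y)\,dy\Big],
\]
valid when all products $a_ib_j$ are integrable. The second is the Berezin--Karpelevich integral \cite{BK,JSV}, see \cite[Section 3.2]{ZZ} for the normalisation. If $T$ is an $N\times L$ matrix with squared singular values $t_1,\ldots,t_N$, then
\begin{equation}\label{BK}
\Phi(t,y):=\int_{U(L)}\int_{U(N)}e^{2\re\Tr(TU\Lambda_yV)}\,dV\,dU=c_N\frac{\det[f(t_iy_k)]_{i,k=1}^N}{\Delta(t)\Delta(y)}.
\end{equation}
Here $c_N=\prod_{k=0}^{N-1}k!\,(k+\kappa)!$, the Haar measures have mass one, and the right hand side extends by continuity to coinciding arguments.

\begin{lem}\label{LemInv}
Let $Y$ be a random $L\times N$ matrix whose law is invariant under $Y\mapsto UYV$ for unitary $U,V$. Let $w_1,\ldots,w_N$ satisfy $\int_0^\infty e^{\epsilon\sqrt y}|w_j(y)|\,dy<\infty$ for some $\epsilon>0$. Suppose that for all $T$ near $0$ the expectation below is finite, and that
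\begin{equation}\label{hyp}
\E\,e^{2\re\Tr(TY)}=\frac1{\Delta(t)}\det\Big[\int_0^\infty f(t_iy)w_j(y)\,dy\Big]_{i,j=1}^N
\end{equation}
whenever, in addition, the $t_i$ are distinct. Then the squared singular values of $Y$ have the density $\Delta(y)\det[w_j(y_k)]/(N!\,c_N)$.
\end{lem}

\begin{proof}
The stated function is the density of a symmetric complex measure $\sigma$ on $(0,\infty)^N$. Let $\tilde\sigma$ be the image of $\sigma\otimes dU\otimes dV$ under $(y,U,V)\mapsto U\Lambda_yV$. It has an exponential moment, as $\|\Lambda_y\|\leq\sum_k\sqrt{y_k}$. By \eqref{BK} and Andr\'eief's identity its Laplace transform $\int\Phi(t,y)\,d\sigma(y)$ is the right hand side of \eqref{hyp}. By continuity, $\tilde\sigma$ and the law of $Y$ have the same Laplace transform near $0$. By analytic continuation they have the same Fourier transform, so they are equal. Passing to squared singular values gives the claim.
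\end{proof}

\subsection{Joint probability density of the product of two independent matrices}

Let $\E_0$ denote the expectation for $\mathcal{P}_0$, that is for \eqref{model} without the coupling term. The law $\mathcal{P}_0$ is invariant under $(G,X)\mapsto(UG,XV)$, so $Y=GX$ has the invariance required in Lemma \ref{LemInv}. We integrate first over $G$, and then over $X$ in eigenbases of $Q$ and $TT^*$. For $\max_lt_l\leq R$ this gives
\begin{equation}\label{laplace}
\E_0\,e^{2\re\Tr(TGX)}=\E_0\,e^{\Tr(XTT^*X^*)/\alpha}=\prod_{l=1}^N\prod_{i=1}^M\Big(1-\frac{t_l}{\alpha q_i}\Big)^{-1}=\prod_{l=1}^N\frac1{A(t_l)}.
\end{equation}
Since $p_{j-1}$ is monic of degree $j-1$, the right hand side equals $\det[p_{j-1}(t_i)/A(t_i)]/\Delta(t)$. We therefore look for functions whose transforms are $p_{j-1}/A$.

From the integral in \eqref{fg} we have $\int_0^\infty y^kg(\zeta y)\,dy=k!\,(k+\kappa)!\,\zeta^{-k-1}$. Summing a geometric series, we obtain
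\begin{equation}\label{cauchy}
\int_0^\infty f(\eta y)g(\zeta y)\,dy=\frac1{\zeta-\eta},\qquad|\eta|<\re\zeta .
\end{equation}
The bound $|f(\eta y)g(\zeta y)|\leq f(|\eta|y)\,g(y\re\zeta)$ justifies the interchange of sum and integral, and also the interchanges with $\gamma_q$ and $\gamma_\delta$ below. Consequently, for $|\eta|\leq R$,
\begin{equation}\label{transform}
\int_0^\infty f(\eta y)\varphi_j(y)\,dy=\oint_{\gamma_q}\frac{d\zeta}{2\pi i}\,\frac{p_{j-1}(\zeta)}{(\eta-\zeta)A(\zeta)}=\frac{p_{j-1}(\eta)}{A(\eta)}.
\end{equation}
Indeed, the last integrand is $O(\zeta^{-2})$ because $j\leq M$, and its only pole outside $\gamma_q$ is $\zeta=\eta$. Furthermore $|\varphi_j(y)|\leq Cg(Ry)$, which is integrable at $0$ and decays exponentially in $\sqrt y$. Lemma \ref{LemInv} now shows that under $\mathcal{P}_0$ the squared singular values of $Y$ have the density
\begin{equation}\label{P0}
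P_0(y)=\frac1{N!\,c_N}\,\Delta(y)\det[\varphi_j(y_k)]_{j,k=1}^N .
\end{equation}

\subsection{Joint probability density of the product of two coupled matrices}

\begin{proof}[Proof of Theorem \ref{ThmDensity}]
The coupling term depends on $Y$ alone, and \eqref{laplace} with $T=\Omega$ supplies the normalisation:
\begin{equation}\label{tilt}
\mathcal{P}_\Omega(G,X)=\Big(\prod_{l=1}^NA(\delta_l)\Big)e^{2\re\Tr(\Omega Y)}\,\mathcal{P}_0(G,X).
\end{equation}
By invariance, the $\mathcal{P}_0$-expectation of this exponential given $y_1,\ldots,y_N$ is $\Phi(\delta,y)$, where $\delta$ stands here for $(\delta_1,\ldots,\delta_N)$. Hence $P(y)=\prod_lA(\delta_l)\,\Phi(\delta,y)P_0(y)$. In view of \eqref{P0}, the formula \eqref{density} follows from
\begin{equation}\label{newton}
\frac1{c_N}\Big(\prod_{l=1}^NA(\delta_l)\Big)\Phi(\delta,y)\Delta(y)=\det[\psi_j(y_k)]_{j,k=1}^N .
\end{equation}
Both sides of \eqref{newton} are continuous in the $\delta_l$, so we may take these distinct. By \eqref{BK} the left hand side is then $\det[A(\delta_l)f(\delta_ly_k)]/\Delta(\delta)$. On the right, the residue theorem gives $\psi_j(y)=\sum_{l\leq j}A(\delta_l)f(\delta_ly)/p_j'(\delta_l)$. This is a triangular transformation with determinant $\prod_j1/p_j'(\delta_j)=1/\Delta(\delta)$, which proves \eqref{newton}.

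Finally, \eqref{psiphi} and \eqref{transform} give
\[
\int_0^\infty\psi_i(y)\varphi_j(y)\,dy=\oint_{\gamma_\delta}\frac{d\eta}{2\pi i}\,\frac{p_{j-1}(\eta)}{p_i(\eta)}.
\]
The integrand is a polynomial for $j>i$, it is $1/(\eta-\delta_i)$ for $j=i$, and it is $O(\eta^{-2})$ with all poles inside $\gamma_\delta$ for $j<i$. The integral is therefore $0$, $1$ and $0$, respectively.
\end{proof}

\section{Correlation Kernel as a Double Contour Integral}\label{SecKernel}

For any density of the form \eqref{density} with biorthonormal functions, the $k$-point correlation functions are $\det[\widetilde K(y_i,y_j)]_{i,j=1}^k$, where $\widetilde K(x,y)=\sum_{j=1}^N\psi_j(x)\varphi_j(y)$, see \cite[Section 2]{Bor}. It only remains to evaluate this sum.

\begin{proof}[Proof of Theorem \ref{ThmKernel}]
The increments of $p_j(\zeta)/p_j(\eta)$ in $j$ are $(\zeta-\eta)p_{j-1}(\zeta)/p_j(\eta)$, whence
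\begin{equation}\label{telescope}
-\sum_{j=1}^N\frac{p_{j-1}(\zeta)}{p_j(\eta)}=\frac1{\eta-\zeta}\Big(\frac{p_N(\zeta)}{p_N(\eta)}-1\Big).
\end{equation}
We insert \eqref{psiphi} into $\widetilde K$ and use \eqref{telescope}. The term $-1$ does not contribute, since its integrand is analytic in $\eta$ inside $\gamma_\delta$. Thus
\begin{equation}\label{Ktilde}
\widetilde K(x,y)=\oint_{\gamma_\delta}\frac{d\eta}{2\pi i}\oint_{\gamma_q}\frac{d\zeta}{2\pi i}\,
\frac{f(\eta x)g(\zeta y)}{\eta-\zeta}\,\frac{p_N(\zeta)A(\eta)}{p_N(\eta)A(\zeta)}
=\Big(\frac yx\Big)^{\frac\kappa2}K_N(x,y).
\end{equation}
The factor $(y/x)^{\kappa/2}$ cancels in every correlation determinant. Enlarging $\gamma_\delta$ across $\gamma_q$ adds the residue at $\eta=\zeta$, which contributes $\oint_{\gamma_q}f(\zeta x)g(\zeta y)\frac{d\zeta}{2\pi i}=0$.
\end{proof}

\section{Large-$N$ Limit at the Hard Edge}\label{SecLimit}

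Throughout this section $N$ is large, $x$ and $y$ range over a compact subset of $(0,\infty)$, and $C$ denotes constants independent of $N,x,y,u,v$.

\subsection{One contour for all three regimes}

In \eqref{Ktilde}, with $\gamma_\delta$ enclosing $\gamma_q$, we substitute
\[
\zeta=\frac N\mu(b-u),\qquad\eta=\frac N\mu(b-v),\qquad b=\frac{\mu\delta}N=\frac{(1-\mu)^2}{4\mu N}\geq0 .
\]
This places the degenerate value $\delta$ from \eqref{finiterank} at $u=0$, and $\alpha^2$ at $u=-1/N$. Up to a constant factor $p_N(\zeta)/A(\zeta)$ becomes
\begin{equation}\label{rN}
r_N(u)=\Big(1+\frac1{Nu}\Big)^{-(M-m)}u^{m-n-\nu}\,\frac{\prod_{l=1}^n\big(u-\frac{\pi_l-1}N\big)}{\prod_{k=1}^m\big(u-\frac{\theta_k-1}N\big)}.
\end{equation}
By \eqref{bounds} all poles of the rational function $r_N$ are negative, and so they lie in the sector $S$ from \eqref{sector}. The cut $[b,\infty)$ of $g((b-u)y)$ does not meet $\overline S\setminus\{0\}$. At the vertex $r_N$ vanishes, while $g((b-u)y)$ is at most logarithmic. We may therefore expand the $u$-contour to $\Gamma=\partial S$. With $\Gamma_{\rm in}=\Gamma$ and $\Gamma_{\rm out}=\{|v|=2\rho\}$ in \eqref{bracket}, we arrive at the exact formula
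\begin{equation}\label{exact}
\frac\mu NK_N\Big(\frac{\mu x}N,\frac{\mu y}N\Big)\Big(\frac yx\Big)^{\frac\kappa2}=\big\langle f((b-v)x)\,g((b-u)y)\big\rangle_{r_N}.
\end{equation}
Its contours depend neither on $N$ nor on $\mu$.

\begin{lem}\label{LemLimit}
Let $F_N(u,v;x,y)$ be continuous functions, for $(u,v)\in(\Gamma\setminus\{0\})\times\Gamma_{\rm out}$, with $|uF_N|\leq C$. Suppose that $F_N\to F$ for each $(u,v)$, uniformly in $x,y$. Then $\langle F_N\rangle_{r_N}\to\langle F\rangle_r$ uniformly in $x,y$.
\end{lem}

\begin{proof}
From \eqref{rN} we see that $r_N\to r$ pointwise on $\Gamma\setminus\{0\}$ and uniformly on the arc $|u|=\rho$, and that $1/r_N\to1/r$ uniformly on $\Gamma_{\rm out}$. On the two segments $\arg u=\pm\pi/4$ we have $\re(1/u)=1/(\sqrt2|u|)$. Keeping the term of degree $d=n+\nu+1$ in the binomial theorem, we find
\[
\Big|1+\frac1{Nu}\Big|^{M-m}\geq\Big(1+\frac1{\sqrt2N|u|}\Big)^{M-m}\geq\binom{M-m}d\frac1{(\sqrt2N|u|)^d}\geq\frac1{C|u|^d}.
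\]
Also $|u-(\theta_k-1)/N|\geq|u|$ on these segments. Hence $|r_N(u)|\leq C|u|^{d-n-\nu}=C|u|$ there, and so $|r_N(u)|\leq C|u|$ on all of $\Gamma$. As $|u-v|\geq\rho$, the integrands of $\langle F_N\rangle_{r_N}$ are uniformly bounded. Now apply dominated convergence to the supremum over $x,y$ of the modulus of the difference of the integrands.
\end{proof}

\subsection{The three limiting kernels}

\begin{proof}[Proof of Theorem \ref{ThmHard} (I)]
Here $b\to0$, and all $\hat\pi_l=0$ by \eqref{bounds}. The function inside the bracket in \eqref{exact} tends to $f(-vx)g(-uy)$. On $\Gamma$ we have $|u|\leq\sqrt2\,|b-u|$, and $zg(z)$ is bounded on bounded subsets of the cut plane. Thus $|u\,g((b-u)y)|\leq C$, and Lemma \ref{LemLimit} gives \eqref{KI}.
\end{proof}

For the other two regimes put $\lambda=1/(4\mu N)$, so that $\lambda-b=(2-\mu)/(4N)\to0$. Replacing $x,y$ by $\lambda x,\lambda y$ in \eqref{exact} gives
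\[
\frac1{4N^2}K_N\Big(\frac x{4N^2},\frac y{4N^2}\Big)=\langle B_{\lambda,b}\rangle_{r_N},
\]
where
\[
B_{\lambda,b}=2\lambda\Big(\frac{b-u}{b-v}\Big)^{\frac\kappa2}I_\kappa\big(2\sqrt{\lambda(b-v)x}\big)\,K_\kappa\big(2\sqrt{\lambda(b-u)y}\big).
\]

\begin{proof}[Proof of Theorem \ref{ThmHard} (II)]
Both $\lambda$ and $b$ tend to $1/\tau>0$. The function $B_{\lambda,b}$ is entire in $v$, and its cut in $u$ stays away from $\Gamma$. Hence it converges uniformly on the contours to $B_{1/\tau,1/\tau}$. By Lemma \ref{LemLimit} the limit of the kernel is $\langle B_{1/\tau,1/\tau}\rangle_r$, which is \eqref{KII}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHard} (III)]
Now $\lambda\to\infty$. Uniformly for bounded $u,v$ we have
\[
2\sqrt{\lambda(b-v)x}=(2\lambda-v)\sqrt x+o(1),\qquad2\sqrt{\lambda(b-u)y}=(2\lambda-u)\sqrt y+o(1).
\]
Recall that $I_\kappa(z)\sim e^z/\sqrt{2\pi z}$ and $K_\kappa(z)\sim e^{-z}\sqrt{\pi/(2z)}$ as $z\to\infty$ with $|\arg z|\leq\pi/4$, see \cite[Section 10.40]{NIST}. It follows that
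\begin{equation}\label{strong}
B_{\lambda,b}\,e^{2\lambda(\sqrt y-\sqrt x)}\longrightarrow\tfrac12(xy)^{-\frac14}e^{-v\sqrt x+u\sqrt y},
\end{equation}
uniformly for bounded $u,v$. Since $2\lambda=1/(2\mu N)$, Lemma \ref{LemLimit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInter}]
The expression under the limit in a) equals $\langle f((b-v)x)g((b-u)y)\rangle_r$ with $b=1/\tau\to0$ and $\hat\pi_l\to0$. We have $|r(u)|\leq C|u|$ on $\Gamma$ uniformly for $\tau\geq1$, so dominated convergence applies as in (I). Part b) is \eqref{strong} with $\lambda=b=1/\tau$, integrated over fixed closed contours $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$.
\end{proof}

\appendix

\section{The Fourfold Integral for the Kernel (I)}\label{AppKI}

In \cite{ACLS} the kernel $\KI^{(m)}(x,y)$ is defined as $\int_0^\infty h(t)\,dt$, where
\[
h(t)=t^{\kappa-1}e^{-t}\oint_{|s|=1}\frac{ds}{2\pi i}\,s^{-\kappa-1}e^s\,\KIII^{(0,m)}\Big(\frac xs,\frac yt\Big)
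=t^{\kappa-1}e^{-t}\big\langle f(-vx)\,e^{uy/t}\big\rangle_r .
\]
Here $n=0$, which gives the same $r$ as setting all $\hat\pi_l=0$. The second equality holds because $f(z)$ is the coefficient of $s^\kappa$ in $e^{s+z/s}$.

\begin{prop}
Let all $\hat\theta_k\leq0$. The kernel \eqref{KI} equals $\lim_{b\to0+}\int_0^\infty e^{-by/t}h(t)\,dt$. In particular it equals $\int_0^\infty h(t)\,dt$ whenever this integral converges, absolutely or not.
\end{prop}

\begin{proof}
For $b>0$ choose the closed contour $\Gamma_{\rm in}$ in $\re u<b$. Then Fubini's theorem and \eqref{fg} give
\[
\int_0^\infty e^{-by/t}h(t)\,dt=\big\langle f(-vx)\,g((b-u)y)\big\rangle_r .
\]
Deform $\Gamma_{\rm in}$ to $\Gamma$ and let $b\to0$ as in the proof of (I). The last assertion is Abel's theorem for Laplace integrals, in the variable $1/t$.
\end{proof}

\begin{rem}
The regularisation cannot be omitted in general. Let $m=0$, put $\xi=y/t$ and $a(x)=\sum_{k\geq0}(-x)^k/\big(k!\,(k+\kappa)!\,(k+\nu)!\big)$, and insert
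\[
\frac{e^{1/v-1/u}}{u-v}=\frac1{u-v}+\frac1{uv}\int_0^1e^{w/v-w/u}\,dw
\]
into the bracket. The first term contributes zero. Residues, followed by two integrations by parts, give
\begin{align*}
\big\langle f(-vx)e^{u\xi}\big\rangle_r&=\int_0^1a(xw)\,(\xi w)^{\frac\nu2}J_\nu(2\sqrt{\xi w})\,dw\\
&=\xi^{\frac{\nu-1}2}\Big(a(x)J_{\nu+1}(2\sqrt\xi)+O(\xi^{-\frac12})\Big),\qquad\xi\to\infty .
\end{align*}
In the variable $\omega=2\sqrt\xi$, the form $h(t)\,dt$ is thus a non-zero constant times
\[
\omega^{\nu-2\kappa-\frac52}\big(a(x)\cos(\omega-\omega_0)+o(1)\big)\,d\omega
\]
with a constant phase $\omega_0$. So $\int_0^\infty h(t)\,dt$ diverges at $t=0$ if $\nu\geq2\kappa+3$ and $a(x)\neq0$.
\end{rem}

\section{Joint Probability Density of the Singular Values of $X$ and $Y$}\label{AppJoint}

Let $x_1,\ldots,x_N$ be the squared singular values of $X$, and put
\[
D(x)=\det\big[1,q_i,\ldots,q_i^{\nu-1},e^{-q_ix_1},\ldots,e^{-q_ix_N}\big]_{i=1}^M .
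\]
As $D$ is antisymmetric in $x$ and linear in each column, we have
\begin{equation}\label{border}
\int\det[w_j(x_k)]\,D(x)\,dx=N!\,\det\big[1,q_i,\ldots,q_i^{\nu-1},\widehat w_1(q_i),\ldots,\widehat w_N(q_i)\big]_{i=1}^M
\end{equation}
whenever the integrals $\widehat w_j(q_i)=\int_0^\infty e^{-q_ix}w_j(x)\,dx$ converge absolutely.

\begin{prop}[{\cite[Theorem 1.1]{ACLS}}]
If the $q_i$ are distinct and the $\delta_l$ are distinct, the joint density of the $x_j$ and $y_j$ in the ensemble \eqref{model} is
\begin{equation}\label{joint}
\frac1Z\det\Big[y_k^{\frac\kappa2}I_\kappa(2\sqrt{\delta_ly_k})\Big]_{k,l=1}^N\det\Big[x_j^{-\kappa-1}e^{-\alpha y_k/x_j}\Big]_{j,k=1}^N\,D(x),
\end{equation}
where
\[
Z=(N!)^2(-\alpha)^{N\nu+\frac{N(N-1)}2}\alpha^{-N\kappa}\,\frac{\Delta(q)\Delta(\delta)\prod_l\delta_l^{\kappa/2}}{\prod_{i,l}(\alpha q_i-\delta_l)} .
\]
If some $\delta_l=0$, the factor $\delta_l^{\kappa/2}$ is first cancelled against the Bessel functions.
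\end{prop}

\begin{proof}
We use two further classical formulae. For Hermitian $N\times N$ matrices $T,W$ with eigenvalues $t_i$ and $x_j$, the Harish-Chandra--Itzykson--Zuber integral \cite[Section 2]{ZZ} reads
\[
H(t,x):=\int_{U(N)}e^{\Tr(TVWV^*)}\,dV=c_N'\frac{\det[e^{t_ix_j}]}{\Delta(t)\Delta(x)},\qquad c_N'=\prod_{k=0}^{N-1}k!\,.
\]
With $\varepsilon=(-1)^{N\nu+N(N-1)/2}$, the Cauchy--Vandermonde determinant \cite[Lemma 2]{BF} reads
\[
\det\Big[1,q_i,\ldots,q_i^{\nu-1},\frac1{q_i-t_1},\ldots,\frac1{q_i-t_N}\Big]_{i=1}^M=\varepsilon\,\frac{\Delta(q)\Delta(t)}{\prod_{i,j}(q_i-t_j)} .
\]
By these formulae and \eqref{border}, the integral of $H(t,x)$ against
\begin{equation}\label{lawx}
\frac{\varepsilon\prod_iq_i^N}{N!\,c_N'\,\Delta(q)}\,\Delta(x)D(x)
\end{equation}
equals $\prod_{i,j}(1-t_j/q_i)^{-1}=\E_0\,e^{\Tr(TX^*X)}$ for small Hermitian $T$. The uniqueness argument of Lemma \ref{LemInv}, applied to the unitarily invariant matrix $X^*X$, shows that \eqref{lawx} is the density of $x$ under $\mathcal{P}_0$.

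The symmetry $(G,X)\mapsto(UG,XV)$ fixes $x$. So under $\mathcal{P}_0$ the matrix $Y$ remains invariant given $x$, and by the first step of \eqref{laplace} its conditional Laplace transform is $H(t/\alpha,x)$. For $w_j(y)=(\alpha/x_j)^{\kappa+1}y^\kappa e^{-\alpha y/x_j}$, termwise integration gives $\int_0^\infty f(ty)w_j(y)\,dy=e^{tx_j/\alpha}$. By Lemma \ref{LemInv}, with a constant absorbed into $w_1$, the conditional density of $y$ is
\begin{equation}\label{lawy}
\frac{c_N'\,\alpha^{N(N-1)/2}}{N!\,c_N}\,\frac{\Delta(y)}{\Delta(x)}\det[w_j(y_k)] .
\end{equation}
By \eqref{tilt} and the same symmetry, the coupling multiplies the joint density by $\prod_lA(\delta_l)\,\Phi(\delta,y)$. The product of this factor with \eqref{lawx} and \eqref{lawy} is \eqref{joint}.
\end{proof}

To integrate \eqref{joint} over $x$, apply \eqref{border} with $w_k(x)=x^{-\kappa-1}e^{-\alpha y_k/x}$. By \eqref{fg} we have $\widehat w_k(q)=2\big(q/(\alpha y_k)\big)^{\kappa/2}K_\kappa(2\sqrt{\alpha qy_k})$, and the result is \cite[Corollary 1.2]{ACLS}.

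\end{document}
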